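# The Square of an Odd Vector Field and the Divergence-like Operator on an Odd Symplectic Superspace

Claude

*Autonomous unpublished manuscript*

*Khudaverdian's divergence-like operator is identified with one component of the square of the odd vector field on which it acts. Its invariance follows without any change of coordinates. The truncated divergence and the odd invariant semidensity, including its explicit formula, are then obtained in a few lines each.*

In this paper we give a short proof of the theorem of Khudaverdian [1] that underlies his geometric construction of the odd invariant semidensity.

An odd symplectic superspace, such as the phase space of the Batalin–Vilkovisky formalism [2], has no volume form preserved by all canonical transformations. It therefore has no Liouville divergence. A partial substitute was found in [1]. Let $\Psi$ be an odd vector field that is symplectoorthogonal to itself and lies in a field of symplectic $(1.1)$-planes with projector $\hat\Pi$. The theorem says that the partial trace $\mathcal D_{can}(\hat\Pi,\Psi)=\partial_B\Psi^A\,\Pi^B_A$ is the same in all Darboux coordinates.

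The theorem was used to explain a formula of Khudaverdian and Mkrtchian [3]. If a volume form is given, a non-degenerate surface $f=\varphi=0$, with $f$ even and $\varphi$ odd, carries an odd semidensity represented by

$$
\tilde A=\frac1{\sqrt{\{f,\varphi\}}}\left(\Delta f-\frac{\{f,f\}}{2\{f,\varphi\}}\Delta\varphi-\frac{\{f,\{f,\varphi\}\}}{\{f,\varphi\}}-\frac{\{f,f\}}{2\{f,\varphi\}^2}\{\varphi,\{f,\varphi\}\}\right).\tag{1.1}
$$

The proof in [1] compares two Darboux systems. It computes the transformation law of the trace, factors the transition into three canonical transformations, and examines the second derivatives of the middle factor at a point. Later the semidensity was interpreted as a kind of pull-back of a semidensity on the ambient space [4]. Khudaverdian and Voronov [5] recast the construction in terms of affine connections and Darboux flatness. In that language one can also compare two connections, using the standard fact that torsion-free symplectic connections differ by a graded-symmetric 3-tensor (for such connections on supermanifolds see [6]).

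Our proof needs no comparison, because it evaluates the trace. The square of an odd vector field is again a vector field, and we show that

$$
\hat\Pi(\Psi^2)=\mathcal D_{can}(\hat\Pi,\Psi)\,\Psi .\tag{1.2}
$$

The left side involves no coordinates, so the theorem follows. The only ingredients are the Leibniz rule and the familiar formula $\frac12[\Psi,\Psi]=\Psi^B\partial_B\Psi$. We do not know of an earlier appearance of (1.2). The objects studied below, and the statements that they are invariant, are due to [1,3].

Section 2 fixes notation, and Section 3 contains the entire proof of the theorem. Sections 4 and 5 recover the applications given in [1], including (1.1).

## Section 2. Odd normal pairs.

Let $E^{n.n}$ be a superspace with an odd closed non-degenerate two-form $\Omega$. We work locally, and functions may depend on auxiliary odd constants. Derivatives act from the left, vector fields are written $X=X^A\partial_A$, and repeated indices are summed. In an exponent of $-1$, a symbol stands for its parity.

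As in [1], the function $\Omega(X,Y)$ has parity $p(X)+p(Y)+1$, and

$$
\Omega(gX,Y)=g\,\Omega(X,Y),\qquad \Omega(X,Y)=-(-1)^{XY}\Omega(Y,X).\tag{2.1}
$$

Thus $\Omega$ is symmetric on odd vectors, and $\Omega(H,H)=0$ for every even vector $H$.

Coordinates $w^A=(x^i,\theta^i)$ are *Darboux coordinates* if $\Omega(\partial_{x^i},\partial_{\theta^j})=-\delta_{ij}$ and $\Omega(\partial_{x^i},\partial_{x^j})=\Omega(\partial_{\theta^i},\partial_{\theta^j})=0$. Write $\partial_BX=(\partial_BX^A)\partial_A$. In Darboux coordinates $\Omega$ has constant coefficients, so

$$
\partial_B\,\Omega(X,Y)=\Omega(\partial_BX,Y)+(-1)^{BX}\,\Omega(X,\partial_BY).\tag{2.2}
$$

If $\Psi$ is an odd vector field, the composition $\Psi^2=\frac12[\Psi,\Psi]$ is an even vector field. Applying it to the coordinate functions gives

$$
\Psi^2=\Psi^B\,\partial_B\Psi .\tag{2.3}
$$

An *odd normal pair* $(\hat\Pi,\Psi)$ consists of an odd field $\Psi$ and the symplectoorthogonal projector $\hat\Pi$ onto a field of planes spanned by $\Psi$ and an even field $H$, where

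$$
\Omega(\Psi,\Psi)=0,\qquad \Omega(H,\Psi)=1 .\tag{2.4}
$$

This is the definition (2.11)–(2.15) of [1]. The projector is

$$
\hat\Pi Y=\Omega(Y,\Psi)\,H-\Omega(Y,H)\,\Psi ,\tag{2.5}
$$

since the right side fixes $H$ and $\Psi$ and kills every vector orthogonal to both.

## Section 3. The divergence-like operator.

Let $\hat L$ be an even operator field, $\hat L(X^A\partial_A)=X^AL_A^B\partial_B$. For an odd field $\Psi$ and coordinates $\{w\}$, put

$$
\partial(\hat L,\Psi)^{\{w\}}=\partial_B\Psi^A\,L_A^B=\sum_B\big(\hat L\,\partial_B\Psi\big)^B .\tag{3.1}
$$

In general this function depends on the coordinates.

**Example 1.** The usual divergence with respect to a volume form $d\mathbf v=\rho\,Dw$ is

$$
\operatorname{div}X=(-1)^{A(X+1)}\partial_AX^A+X(\log\rho).
$$

It is independent of coordinates and satisfies $\operatorname{div}(gX)=g\operatorname{div}X+(-1)^{gX}X(g)$. For an odd field it reads

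$$
\operatorname{div}\Psi=\partial(\mathrm{id},\Psi)^{\{w\}}+\Psi(\log\rho).\tag{3.2}
$$

For an odd normal pair no volume form is required.

**Lemma.** *For every odd normal pair and all Darboux coordinates $\{w\}$,*

$$
\hat\Pi(\Psi^2)=\partial(\hat\Pi,\Psi)^{\{w\}}\;\Psi .\tag{3.3}
$$

Apply $\Omega(H,\cdot)$ to (3.3). Since $\Omega(H,\hat\Pi Y)=\Omega(H,Y)$ and $\Omega(H,\Psi)=1$, we obtain the following.

**Theorem.** *For every odd normal pair, $\mathcal D_{can}(\hat\Pi,\Psi)=\partial(\hat\Pi,\Psi)^{\{w\}}$ is independent of the Darboux coordinates $\{w\}$, and so is an invariant geometrical object. Explicitly, for any $H$ as in (2.4),*

$$
\mathcal D_{can}(\hat\Pi,\Psi)=\Omega(H,\Psi^2)=\tfrac12\,\Omega\big(H,[\Psi,\Psi]\big).\tag{3.4}
$$

This is the full theorem of [1]. The expression (3.12) of that paper is by definition $\partial(\hat\Pi,\Psi)^{\{w\}}$ rewritten in arbitrary coordinates, so it equals (3.4). The Lemma of [1] asserts that the difference of the traces in two Darboux systems vanishes, and it follows as well.

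**Example 2.** On $E^{1.1}$ take $\hat\Pi=\mathrm{id}$ and $\Psi=\psi\,\partial_\theta$, with $\psi$ even and invertible. Then $\Psi^2=(\partial_\theta\psi)\,\Psi$. This shows at once why $\partial_\theta\psi$ is invariant.

**Proof of the Lemma.** Differentiate $\Omega(\Psi,\Psi)=0$. By (2.2) and (2.1),

$$
0=\Omega(\partial_B\Psi,\Psi)+(-1)^B\,\Omega(\Psi,\partial_B\Psi)=2\,\Omega(\partial_B\Psi,\Psi).
$$

Hence (2.5) gives $\hat\Pi\,\partial_B\Psi=c_B\Psi$, where $c_B=-\Omega(\partial_B\Psi,H)$. The functions $c_B$ and $\Psi^B$ have opposite parities, so they commute. By (3.1) and (2.3),

$$
\partial(\hat\Pi,\Psi)^{\{w\}}=c_B\Psi^B=\Psi^Bc_B,\qquad
\hat\Pi(\Psi^2)=\Psi^B\,\hat\Pi\,\partial_B\Psi=(\Psi^Bc_B)\,\Psi .\qquad\blacksquare
$$

## Section 4. The truncated divergence on a surface.

Fix a volume form $d\mathbf v$. Let $M$ be an $(n-1.n-1)$-dimensional surface on which $\Omega$ is non-degenerate. Its symplectoorthogonal complement $N$ is a field of symplectic $(1.1)$-planes along $M$. A *normal frame* is a pair $(H,\Psi)$ in $N$ satisfying (2.4).

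Suppose that $H_0$ is even, $\Psi_0$ is odd, and $\Omega(H_0,\Psi_0)$ is invertible. Then (2.1) shows that

$$
H=\frac{H_0}{\Omega(H_0,\Psi_0)},\qquad \Psi=\Psi_0-\tfrac12\,\Omega(\Psi_0,\Psi_0)\,H\tag{4.1}
$$

satisfy (2.4). Applied to a basis of $N$, this produces a normal frame. Applied to an arbitrary extension of a normal frame off $M$, it changes nothing on $M$ and produces a prolongation to an odd normal pair $(\tilde\Pi,\tilde\Psi)$ near $M$.

Any other normal frame has the form

$$
H'=\mu^{-1}H+\beta\Psi,\qquad \Psi'=\mu\Psi,\tag{4.2}
$$

with $\mu$ even and invertible and $\beta$ odd. Indeed, write $\Psi'=\mu\Psi+\gamma H$. The condition $\Omega(H',\Psi')=1$ makes $\mu$ invertible. Then $0=\Omega(\Psi',\Psi')=2\gamma\mu$ gives $\gamma=0$, and $\Omega(H',\Psi')=1$ fixes the coefficient of $H$ in $H'$.

Following [1], define

$$
\operatorname{Div}_{trunc}\Psi=\big(\operatorname{div}\tilde\Psi-\mathcal D_{can}(\tilde\Pi,\tilde\Psi)\big)\big|_M .\tag{4.3}
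$$

Let $w(\zeta)$ parametrize $M$ in Darboux coordinates. Put $e_\alpha=(\partial_\alpha w^A)\partial_A$, and let $\Omega^{\beta\alpha}$ be the matrix inverse to $\Omega(e_\alpha,e_\beta)$.

**Proposition 1.** *The function (4.3) does not depend on the prolongation, and*

$$
\operatorname{Div}_{trunc}\Psi=\Psi(\log\rho)-(-1)^{\alpha}\,\Omega(\Psi,\partial_\alpha e_\beta)\,\Omega^{\beta\alpha}.\tag{4.4}
$$

*In particular, $\operatorname{Div}_{trunc}(\mu\Psi)=\mu\operatorname{Div}_{trunc}\Psi$.*

**Proof.** By (3.2), the function (4.3) equals $\Psi(\log\rho)+\partial(\mathrm{id}-\tilde\Pi,\tilde\Psi)^{\{w\}}$. On $M$ the operator $\mathrm{id}-\tilde\Pi$ is the tangential projector $Y\mapsto\Omega(Y,e_\beta)\,\Omega^{\beta\alpha}e_\alpha$. So the second term is

$$
\big(\Omega(\partial_B\tilde\Psi,e_\beta)\,\Omega^{\beta\alpha}\big)\,\partial_\alpha w^B=\Omega(\partial_\alpha\Psi,e_\beta)\,\Omega^{\beta\alpha}.
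$$

Here we moved $\partial_\alpha w^B$ to the front, past a factor of opposite parity, and used the chain rule. Differentiating $\Omega(\Psi,e_\beta)=0$ along $M$, as in (2.2), gives

$$
\Omega(\partial_\alpha\Psi,e_\beta)=-(-1)^\alpha\,\Omega(\Psi,\partial_\alpha e_\beta).
$$

This proves (4.4), whose right side contains only the values of $\Psi$ on $M$ and is linear in them. $\blacksquare$

By the Theorem, (4.3) involves no choice of coordinates or parametrization. The same therefore holds for the right side of (4.4), which is formula (4.12a) of [1].

## Section 5. The odd semidensity.

The value of $d\mathbf v$ on a frame is $\rho$ times the Berezinian of the matrix of its components. For an invertible even function $u$, let $|u|$ be the one of $\pm u$ that has positive numerical part. Put

$$
v_\Psi=\big|d\mathbf v(\{e_\alpha\},H,\Psi)\big|,\qquad A=\sqrt{v_\Psi}\;\operatorname{Div}_{trunc}\Psi .\tag{5.1}
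$$

A *coorientation* of $M$ is a choice of $\Psi$ up to factors $\mu$ with positive numerical part.

**Proposition 2.** *$A$ is an odd semidensity involving at most second derivatives of $w(\zeta)$. It depends only on $\Omega$, $d\mathbf v$ and the cooriented surface $M$, and it changes sign with the coorientation.*

**Proof.** The change of frame (4.2) is triangular, with Berezinian $\mu^{-2}$. It therefore multiplies $\sqrt{v_\Psi}$ by $|\mu|^{-1}$, while by Proposition 1 it multiplies $\operatorname{Div}_{trunc}\Psi$ by $\mu$. A reparametrization leaves $\operatorname{Div}_{trunc}\Psi$ unchanged and multiplies $v_\Psi$ by $|\operatorname{Ber}(\partial\zeta/\partial\tilde\zeta)|$. The parity and the order of derivatives can be read from (4.4), because a normal frame is obtained algebraically from the $e_\alpha$. $\blacksquare$

Rescaling $\Psi$ so that $v_\Psi=1$ gives $A=\operatorname{Div}_{trunc}\Psi$. This is the semidensity (5.5) of [1].

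To derive (1.1), we use the odd bracket, the Hamiltonian fields and the operator $\Delta$, the last normalized as in [4]:

$$
\{g,h\}=D_gh=\partial_{x^i}g\,\partial_{\theta^i}h+(-1)^g\,\partial_{\theta^i}g\,\partial_{x^i}h,\qquad \Delta g=\tfrac12(-1)^g\operatorname{div}D_g .
$$

These definitions give $\Omega(X,D_g)=-X(g)$.

Let $M$ be given by independent equations $f=\varphi=0$. Put $a=\{f,\varphi\}=-\{\varphi,f\}$ and $b=\{f,f\}$. The fields $D_\varphi$ and $D_f$ span $N$, so $a=\Omega(D_\varphi,D_f)$ is invertible. Replacing $\varphi$ by $-\varphi$ if necessary, we assume $a=|a|$. Formula (4.1) now gives, in a whole neighbourhood,

$$
H=\frac{D_\varphi}{a},\qquad \Psi=D_f+\frac b{2a}\,D_\varphi .\tag{5.2}
$$

(Formula (4.7) of [1] has a minus sign here. With the bracket above, (2.4) requires the plus sign.) Finally, take coordinates $(\zeta,f,\varphi)$ and write $d\mathbf v=\sigma\,D(\zeta,f,\varphi)$.

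**Proposition 3.** *On $M$, with the coorientation (5.2),*

$$
A=2\tilde A\,\sqrt{|\sigma|},\qquad \tilde A=\tfrac12\sqrt a\;\operatorname{div}(\Psi/a),\tag{5.3}
$$

*where $\tilde A$ is the function (1.1).*

**Proof.** Since $\{\varphi,\varphi\}=0$, we have $\Psi(\varphi)=a$. By (3.4),

$$
\mathcal D_{can}(\hat\Pi,\Psi)=-\frac{\Omega(\Psi^2,D_\varphi)}a=\frac{\Psi^2(\varphi)}a=\frac{\Psi(a)}a=\frac{\{f,a\}}a+\frac{b\,\{\varphi,a\}}{2a^2}.
$$

Hence $\operatorname{Div}_{trunc}\Psi=\operatorname{div}\Psi-\Psi(a)/a=a\operatorname{div}(\Psi/a)$.

The Jacobi identity gives $D_\varphi b=-2\{f,a\}$, and so $D_\varphi(b/2a)=-\Psi(a)/a$. Expanding $\operatorname{div}\Psi$ by the product rule of Example 1, we find

$$
\operatorname{Div}_{trunc}\Psi=2\Big(\Delta f-\frac b{2a}\,\Delta\varphi-\frac{\Psi(a)}a\Big)=2\sqrt a\,\tilde A .
$$

In the coordinates $(\zeta,f,\varphi)$ the matrix of the frame $(\{e_\alpha\},H,\Psi)$ is block triangular. Since $H(f)=-1$, $H(\varphi)=0$ and $\Psi(\varphi)=a$, we get $v_\Psi=|\sigma|/a$. Substitution in (5.1) completes the proof. $\blacksquare$

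A change of the defining equations with Berezinian $J$ divides $\sigma$ by $J$ on $M$. By Proposition 2 it therefore multiplies $\tilde A$ by $\pm\sqrt{|J|}$, with the plus sign when the coorientation is preserved. This is the transformation law of (1.1).

## Section 6. Discussion.

The proof of the Lemma uses only (2.2) and (2.3). Both remain true when $\partial_B$ acts on vector fields through any torsion-free connection preserving $\Omega$. Every such connection, flat or not, therefore gives the same partial trace (3.4).

The proof also sharpens the analogy with mean curvature drawn in [1,5]. For a unit normal field $\mathbf n$ in Euclidean space, differentiating $(\mathbf n,\mathbf n)=1$ removes the normal part of the trace. The mean curvature is then, up to normalization, $\operatorname{div}\mathbf n$. In the odd symplectic case the normal plane has two directions. Differentiating $\Omega(\Psi,\Psi)=0$ removes the contribution of one, and the contribution of the other is a component of $\Psi^2$. For the field $\Psi/a$ this component vanishes too, so that (1.1) becomes the single divergence in (5.3).

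The uniqueness of the semidensity is a separate result of [3], which [1] only quotes. It is neither used nor reproved here.

## References

[1] Khudaverdian, O.M.: Odd invariant semidensity and divergence-like operators on an odd symplectic superspace. *Commun. Math. Phys.* **198** (1998), 591–606; arXiv:dg-ga/9706004. Formula numbers refer to the preprint.

[2] Batalin, I.A., Vilkovisky, G.A.: Gauge algebra and quantization. *Phys. Lett.* **102B** (1981), 27–31.

[3] Khudaverdian, O.M., Mkrtchian, R.L.: Integral invariants of Buttin bracket. *Lett. Math. Phys.* **18** (1989), 229–234.

[4] Khudaverdian, H.M.: Semidensities on odd symplectic supermanifolds. *Commun. Math. Phys.* **247** (2004), 353–390; arXiv:math/0012256. See also arXiv:math/9909117.

[5] Khudaverdian, H.M., Voronov, Th.Th.: Geometry of differential operators of second order, the algebra of densities, and groupoids. arXiv:1210.3896. See also arXiv:1112.5379.

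[6] Geyer, B., Lavrov, P.M.: Fedosov supermanifolds: basic properties and the difference in even and odd cases. arXiv:hep-th/0306218.
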